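\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{exm}{Example}

\renewcommand{\wp}{{\widetilde p}}
\DeclareMathOperator{\rib}{rib}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}

\title{A short proof of the skew quantum Murnaghan-Nakayama rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note, we give a short proof of Konvalinka's rule for multiplying a skew Schur function by a quantum power sum function. Row operations on one determinant give the rule for straight shapes. Applying that rule twice, in two sets of variables, gives it for skew shapes. Apart from the definition and symmetry of Schur functions, we use only their expression as a quotient of determinants.
\end{abstract}

\maketitle

\section{Introduction}

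We first fix notation, which follows \cite{kon}. A partition $\lambda$ has size $|\lambda|$ and length $\ell(\lambda)$, and we pad it with zeros when convenient. For $\lambda \subseteq \nu$, row $i$ of the skew shape $\nu/\lambda$ consists of the cells $(i,j)$ with $\lambda_i < j \leq \nu_i$. A skew shape without a $2 \times 2$ block is a \emph{broken ribbon}. Its edge-connected components are \emph{ribbons}, and $\rib(\nu/\lambda)$ is their number. A ribbon that meets $a+1$ rows and $b+1$ columns has \emph{height} $a$, \emph{width} $b$, and $a+b+1$ cells. Adding up over components defines $\hgt(\nu/\lambda)$ and $\wt(\nu/\lambda)$, so that
\begin{equation} \label{size}
 \hgt(\nu/\lambda) + \wt(\nu/\lambda) + \rib(\nu/\lambda) = |\nu/\lambda|.
\end{equation}
The empty shape is a broken ribbon, with all three statistics equal to $0$.

\medskip

The \emph{skew Schur function} $s_{\lambda/\mu}$ is the generating function, in $x = (x_1,x_2,\ldots)$, of semistandard Young tableaux of shape $\lambda/\mu$. It is symmetric, and we take it to be $0$ unless $\mu \subseteq \lambda$. In $n$ variables, $s_\lambda = s_{\lambda/\emptyset}$ vanishes if $\ell(\lambda) > n$, and is otherwise given by the classical formula \cite[Theorem 7.15.1]{stanley}
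\begin{equation} \label{alt}
 s_\lambda(x_1,\ldots,x_n) = A_\lambda/A_\emptyset, \qquad \text{where } A_\nu = \det\bigl(x_j^{\nu_i+n-i}\bigr)_{i,j=1}^n \text{ for } \nu \in \mathbb Z_{\geq 0}^n.
\end{equation}
In particular, the $s_\lambda$ are linearly independent. For a second set of variables $y$, we have
\begin{equation} \label{split}
 s_\lambda(x,y) = \sum_\mu s_{\lambda/\mu}(x) \, s_\mu(y).
\end{equation}
Indeed, if the $y$'s are ordered before the $x$'s, then a tableau of shape $\lambda$ consists of a tableau of some shape $\mu$ in the $y$'s and a tableau of shape $\lambda/\mu$ in the $x$'s.

\medskip

Let $q$ be an indeterminate, and let $m_\tau$ be the monomial symmetric function. The \emph{quantum power sum function} is
$$\wp_r = \sum_{\tau \vdash r} (1-q)^{\ell(\tau)-1} m_\tau.$$
The Schur expansion of $s_\lambda \cdot \wp_r$ is the \emph{quantum Murnaghan-Nakayama rule} (QMNR), which goes back to Ram's work on Hecke algebra characters \cite{ram}. Our goal is its extension to skew shapes, the main theorem of Konvalinka's paper \cite{kon}.

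\begin{thm}[Skew quantum Murnaghan-Nakayama rule -- SQMNR] \label{main}
 Let $\mu \subseteq \lambda$ be partitions and let $r \geq 0$. Then
 \begin{multline*}
  s_{\lambda/\mu} \cdot \wp_r = \sum_{j=0}^r (-1)^{r+1-j} \sum_{\lambda^+,\mu^-} (-1)^{\wt(\lambda^+/\lambda)+\hgt(\mu/\mu^-)} q^{\hgt(\lambda^+/\lambda)+\wt(\mu/\mu^-)} \\
  \times (q-1)^{\rib(\lambda^+/\lambda)+\rib(\mu/\mu^-)-1} s_{\lambda^+/\mu^-},
 \end{multline*}
 where $\lambda^+/\lambda$ and $\mu/\mu^-$ run over broken ribbons with $r-j$ and $j$ cells, respectively.
\end{thm}

For $r \geq 1$ both sides are polynomials in $q$. The values at $q = 0$ and $q = 1$ are the skew Pieri rule \cite{amcn} and the skew Murnaghan-Nakayama rule \cite{slides} of Assaf and McNamara, and the coefficient of $q^{r-1}$ gives the conjugate skew Pieri rule.

\medskip

Konvalinka proved SQMNR by sign-reversing involutions built on row insertion, and again by jeu de taquin and the skew Littlewood-Richardson rule of Lam, Lauve and Sottile \cite{lls}. There are also two algebraic methods for rules of this kind. The first uses an identity for skewing operators in dual Hopf algebras; see Lam's appendix to \cite{amcn}, and \cite{lls,kl}. The second inverts a skew Cauchy identity. Warnaar \cite{warnaar} used it for Macdonald polynomials, and Jing and Liu \cite{jl} recently developed it for Hopf dual pairs, recovering SQMNR as their (4.3.9). The proof below needs no tableau algorithm, scalar product, Cauchy identity or plethystic substitution, and it assumes neither QMNR nor a Pieri rule.

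\medskip

In Section \ref{straight}, we prove QMNR in a form with two parameters. In Section \ref{skew}, we deduce SQMNR. Section \ref{final} describes what the argument shares with earlier ones and what it removes.

\section{A proof of the rule for straight shapes} \label{straight}

For indeterminates $u$ and $v$, put
$$F_{u,v}(x) = \prod_i \frac{1-vx_i}{1-ux_i}, \qquad w_{u,v}(\nu/\lambda) = u^{\wt(\nu/\lambda)} (-v)^{\hgt(\nu/\lambda)} (u-v)^{\rib(\nu/\lambda)}.$$
The second formula applies when $\lambda \subseteq \nu$ and $\nu/\lambda$ is a broken ribbon. For all other pairs of partitions, set $w_{u,v}(\nu/\lambda) = 0$. We work with formal power series, and every sum below has finitely many terms of each degree.

\begin{lemma}[QMNR] \label{qmnr}
 Every partition $\lambda$ satisfies
 $$s_\lambda \cdot F_{u,v} = \sum_\nu w_{u,v}(\nu/\lambda) \, s_\nu.$$
\end{lemma}
\begin{proof}
 It is enough to prove this in $n$ variables for each $n \geq \ell(\lambda)$. Multiplying column $j$ of $A_\lambda$ by the $j$-th factor of $F_{u,v}$ gives
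 $$A_\lambda F_{u,v} = \det\left( x_j^{\lambda_i+n-i} \, \frac{1-vx_j}{1-ux_j} \right)_{i,j=1}^n.$$
 Let $d_i = \lambda_{i-1}+1-\lambda_i$, with $\lambda_0 = d_1 = \infty$. For $i = n,n-1,\ldots,2$, in this order, subtract $u^{d_i}$ times row $i-1$ from row $i$. This multiplies entry $(i,j)$ by $1-(ux_j)^{d_i}$. Entry $(i,j)$ is now, also for $i = 1$,
 $$x_j^{\lambda_i+n-i} (1-vx_j) \sum_{0 \leq k < d_i} (ux_j)^k = \sum_{0 \leq k \leq d_i} c_i(k) \, x_j^{\lambda_i+k+n-i},$$
 where
 $$c_i(k) = \begin{cases} 1 & \text{if } k = 0, \\ u^{k-1}(u-v) & \text{if } 0 < k < d_i, \\ u^{k-1}(-v) & \text{if } k = d_i. \end{cases}$$
 By linearity in the rows,
 \begin{equation} \label{expand}
  A_\lambda F_{u,v} = \sum_\nu c_1(\nu_1-\lambda_1) \cdots c_n(\nu_n-\lambda_n) \, A_\nu,
 \end{equation}
 summed over integer sequences $\nu$ with $\lambda_i \leq \nu_i \leq \lambda_{i-1}+1$ for all $i$. These inequalities give $\nu_i \leq \nu_{i-1}+1$ for $i \geq 2$. So if $\nu$ is not a partition, then $\nu_i = \nu_{i-1}+1$ for some $i$, and $A_\nu = 0$ because two of its rows are equal.

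 For a partition $\nu \supseteq \lambda$, rows $i-1$ and $i$ of $\nu/\lambda$ have $\max(\nu_i-\lambda_{i-1},0)$ columns in common. Hence the partitions in \eqref{expand} are exactly those of length at most $n$ for which $\nu/\lambda$ is a broken ribbon, and row $i$ is joined to the row above it exactly when $\nu_i-\lambda_i = d_i$. A row with $k > 0$ cells therefore contributes $u^{k-1}(u-v)$ if it is the top row of its ribbon, and $u^{k-1}(-v)$ if it is not. Within a ribbon, the exponents $k-1$ add up to the width. Thus the coefficient of $A_\nu$ is $w_{u,v}(\nu/\lambda)$. Now divide by $A_\emptyset$ and use \eqref{alt}.
\end{proof}

\begin{exm}
 Take $\lambda = 21$ and $n = 3$. After the row operations, a column with variable $t$ has entries
 $$t^4\bigl(1+(u-v)t+u(u-v)t^2+\cdots\bigr), \quad t^2\bigl(1+(u-v)t-uvt^2\bigr), \quad 1+(u-v)t-uvt^2.$$
 Choosing $k = 1,2,1$ in the three rows gives $-uv(u-v)^2 A_{331}$. The shape $331/21$ does have width $1$, height $1$ and two ribbons.
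\end{exm}

\section{A proof of the main theorem via two sets of variables} \label{skew}

Exchanging $u$ and $v$ inverts each factor of $F_{u,v}$, so
\begin{equation} \label{key}
 F_{u,v}(x) = F_{u,v}(x,y) \, F_{v,u}(y).
\end{equation}
The first factor on the right will add a broken ribbon to $\lambda$, and the second will remove one from $\mu$.

\begin{proof}[Proof of Theorem \ref{main}]
 Multiply \eqref{key} by $s_\lambda(x,y)$. Apply Lemma \ref{qmnr} in the variables $(x,y)$, then \eqref{split}, and then Lemma \ref{qmnr} in the variables $y$:
 \begin{align*}
  s_\lambda(x,y) \, F_{u,v}(x)
  &= \sum_{\lambda^+} w_{u,v}(\lambda^+/\lambda) \, s_{\lambda^+}(x,y) \, F_{v,u}(y) \\
  &= \sum_{\lambda^+,\mu^-} w_{u,v}(\lambda^+/\lambda) \, s_{\lambda^+/\mu^-}(x) \, s_{\mu^-}(y) \, F_{v,u}(y) \\
  &= \sum_{\lambda^+,\mu^-,\mu} w_{u,v}(\lambda^+/\lambda) \, w_{v,u}(\mu/\mu^-) \, s_{\lambda^+/\mu^-}(x) \, s_\mu(y).
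 \end{align*}
 Expand the left-hand side by \eqref{split} and compare coefficients of $s_\mu(y)$:
 \begin{equation} \label{uv}
  s_{\lambda/\mu} \cdot F_{u,v} = \sum_{\lambda^+,\mu^-} w_{u,v}(\lambda^+/\lambda) \, w_{v,u}(\mu/\mu^-) \, s_{\lambda^+/\mu^-}.
 \end{equation}
 At $u = 1$, $v = q$, this is the theorem for all $r$ at once. Indeed,
 $$F_{1,q} = \prod_i \bigl(1+(1-q)(x_i+x_i^2+\cdots)\bigr) = \sum_\tau (1-q)^{\ell(\tau)} m_\tau = (1-q) \sum_{r \geq 0} \wp_r,$$
 and broken ribbons $\lambda^+/\lambda$ and $\mu/\mu^-$ of sizes $r-j$ and $j$ have weights
 \begin{align*}
  w_{1,q}(\lambda^+/\lambda) &= (-1)^{r-j+\wt(\lambda^+/\lambda)} \, q^{\hgt(\lambda^+/\lambda)} (q-1)^{\rib(\lambda^+/\lambda)}, \\
  w_{q,1}(\mu/\mu^-) &= (-1)^{\hgt(\mu/\mu^-)} \, q^{\wt(\mu/\mu^-)} (q-1)^{\rib(\mu/\mu^-)},
 \end{align*}
 the first by \eqref{size}. Taking the terms of degree $|\lambda/\mu|+r$ in \eqref{uv} and dividing by $1-q$ gives SQMNR.
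\end{proof}

\begin{exm}
 For $\lambda = \mu = 1$, the terms of degree $2$ on the right of \eqref{uv} are
 $$u(u-v) s_{3/1} + (u-v)^2 s_{21/1} - v(u-v) s_{111/1} + (u-v)(v-u)(s_2+s_{11}).$$
 Since $s_{21/1} = s_2+s_{11}$, their sum is $(u-v)(us_2-vs_{11})$. At $u = 1$, $v = q$ it equals $(1-q)\wp_2$.
\end{exm}

\section{Final remarks} \label{final}

\subsection{} The statement of Lemma \ref{qmnr} is a homogeneous form of Ram's rule \cite{ram}, and determinants have been used to prove it before. Konvalinka \cite[Lemma 3.4]{hecke} adapts the classical derivation of the Murnaghan-Nakayama rule from \eqref{alt}, and Jing and Liu \cite[\S 4]{jlhecke} work with a determinant attached to the skew shape. Subtracting adjacent rows is a familiar way to get the Pieri and branching rules from \eqref{alt}. Its effect here is that each broken ribbon appears in \eqref{expand} once, with its full weight. There are no exponents to sort and no terms to combine, and broken ribbons need not be cut into horizontal and vertical strips.

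\medskip

\subsection{} The closest earlier arguments are those of Warnaar \cite[\S 2]{warnaar} and Jing and Liu \cite{jl}. The device of exchanging two parameters appears in \cite{warnaar}. So does \eqref{uv}, as the case in which both Macdonald parameters are $0$, with the coefficients left as plethystic values of skew functions. To reach SQMNR by this route, one needs a skew Cauchy identity, an orthogonality relation to invert it, and the evaluation of skew Schur functions at a difference of two letters. The last of these three steps is by itself equivalent to Lemma \ref{qmnr}. The three-line computation in Section \ref{skew} shows that the first two can be dropped.

\medskip

\subsection{} The idea that skew rules follow from straight ones through the coproduct and the antipode is due to Lam, Lauve and Sottile \cite{lls}, and Section \ref{skew} is indebted to it. In their language, \eqref{split} is the coproduct, and $F_{u,v}$ is grouplike with antipode $F_{v,u}$. Their method, also used in \cite{kl}, sets up a Hopf pairing and the actions of two dual algebras on each other, and then invokes an identity for these actions \cite[Lemma 1]{lls}. The straight rules and the antipode must be supplied separately. Here the cancellation of factors in \eqref{key} replaces the pairing, the actions and that identity, and one lemma treats both boundaries of the skew shape.

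\medskip

\subsection{} Replacing \eqref{key} by $p_r(x) = p_r(x,y) - p_r(y)$, where $p_r = \sum_i x_i^r$, the same computation derives the skew Murnaghan-Nakayama rule directly from the classical one. The argument is algebraic, so it does not supply the combinatorial proof of that rule which Assaf and McNamara asked for in \cite{slides}.

\begin{thebibliography}{99}

\bibitem{amcn} S. Assaf and P. McNamara, \emph{A Pieri rule for skew shapes}, with an appendix by T. Lam, J. Combin. Theory Ser. A \textbf{118} (2011), 277--290.

\bibitem{slides} S. Assaf and P. McNamara, \emph{A Pieri rule for skew shapes}, slides of a talk at FPSAC 2010.

\bibitem{jlhecke} N. Jing and N. Liu, \emph{On irreducible characters of the Iwahori-Hecke algebra in type $A$}, arXiv:2104.06067.

\bibitem{jl} N. Jing and N. Liu, \emph{A skew Murnaghan--Nakayama rule for Hopf dual pairs}, arXiv:2606.15138.

\bibitem{hecke} M. Konvalinka, \emph{On combinatorial formulas for the characters of Hecke algebras}, arXiv:0812.1535.

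\bibitem{kon} M. Konvalinka, \emph{Skew quantum Murnaghan-Nakayama rule}, J. Algebraic Combin. \textbf{35} (2012), 519--545; arXiv:1101.5250.

\bibitem{kl} M. Konvalinka and A. Lauve, \emph{Skew Pieri rules for Hall--Littlewood functions}, arXiv:1201.1404.

\bibitem{lls} T. Lam, A. Lauve and F. Sottile, \emph{Skew Littlewood-Richardson rules from Hopf algebras}, Int. Math. Res. Not. (2011), 1205--1219; arXiv:0908.3714.

\bibitem{ram} A. Ram, \emph{A Frobenius formula for the characters of the Hecke algebras}, Invent. Math. \textbf{106} (1991), 461--488.

\bibitem{stanley} R. P. Stanley, \emph{Enumerative Combinatorics, Vol. 2}, Cambridge University Press, 1999.

\bibitem{warnaar} S. O. Warnaar, \emph{Remarks on the paper ``Skew Pieri rules for Hall--Littlewood functions'' by Konvalinka and Lauve}, arXiv:1208.3978.

\end{thebibliography}

\end{document}
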